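\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title[The oblique problem for Monge-Amp\`ere equations]
{A Short Proof of Boundary $C^{2,\alpha}$ Regularity for the Oblique Derivative Problem of Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Jian and Tu on convex solutions of
\[ \det D^2u=f \text{ in }\Om,\qquad D_\beta u=\phi \text{ on }\pom, \]
where $f$ is positive and $C^\alpha$, and $\pom$, $\beta$, $\phi$ are $C^{1,\alpha}$. For $n=2$, a change of variables reduces the global $C^{2,\alpha}$ estimate to linear theory. For $n\ge3$, we obtain the $C^{2,\alpha}$ estimate at each boundary point of quadratic tangential growth. The main step is to compare the solution with a shifted and stretched copy of itself.
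\end{abstract}

\maketitle

\noindent{\bf Key Words:} Monge-Amp\`ere equation, oblique derivative problem, Schauder estimate

\noindent{\bf AMS Mathematics Subject Classification:} 35J96, 35J25, 35B65.

\section{Introduction}\label{sec:intro}

Throughout, $0<\alpha<1$, and $\Om\subset\R^n$ is a bounded convex domain with $C^{1,\alpha}$ boundary and inner unit normal $\nu$. We consider the problem
\begin{equation}\label{eq:main}
\det D^2u=f \text{ in }\Om,\qquad D_\beta u=\phi \text{ on }\pom
\end{equation}
under the standing assumptions
\[
f\in C^\alpha(\bar\Om),\quad 0<\lambda\le f\le\Lambda,\quad
\phi\in C^{1,\alpha}(\bar\Om),\quad
\beta\in C^{1,\alpha}(\pom;\R^n),\quad \beta\cdot\nu>0 .
\]
A \emph{solution} is a convex function $u\in C(\bar\Om)$ that satisfies the equation in the Aleksandrov sense, and the boundary condition in terms of the Dini derivative
\[
D_\xi u(x)=\lim_{t\to0^+}\frac{u(x+t\xi)-u(x)}t
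=\lim_{t\to0^+}\ \sup_{p\in\partial u(x+t\xi)}p\cdot\xi .
\]

For smooth data on uniformly convex domains, the Neumann problem was solved by Lions, Trudinger and Urbas \cite{LTU}, and oblique conditions were treated by Urbas \cite{U1,U2,U3} and Wang \cite{W}. When $f$ is only H\"older continuous, the interior $C^{2,\alpha}$ estimate is due to Caffarelli \cite{C2}. Boundary estimates were proved by Trudinger and Wang \cite{TW} and Savin \cite{S2} for the Dirichlet problem, and by Chen, Liu and Wang \cite{CLW} for the second boundary value problem.

The Schauder theory of \eqref{eq:main} is due to Jian and Tu \cite{JT2}. For $n\ge3$ there are singular solutions with smooth data, see \cite{W,JT2}. They therefore assume at the point $x_0\in\pom$ that, for some $p_{x_0}\in\partial u(x_0)$ and $C_0>0$,
\begin{equation}\label{eq:qg}
u(x)-u(x_0)-p_{x_0}\cdot(x-x_0)\le C_0|x-x_0|^2\qquad\text{for all }x\in\pom .
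\end{equation}
We give new proofs of their two main theorems. The constants $C$ below depend only on the data, as specified in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:2d}
If $n=2$, every solution $u$ of \eqref{eq:main} belongs to $C^{2,\alpha}(\bar\Om)$, and $\|Du\|_{C^{1,\alpha}(\bar\Om)}\le C$.
\end{Theorem}

\begin{Theorem}\label{thm:nd}
If $n\ge3$, every solution $u$ of \eqref{eq:main} that satisfies \eqref{eq:qg} is $C^{2,\alpha}$ at $x_0$. More precisely, there is a quadratic polynomial $P$ with $|D^2P|\le C$ and
\[ |u(x)-P(x)|\le C|x-x_0|^{2+\alpha}\qquad\text{for all }x\in\bar\Om. \]
\end{Theorem}

The proof in \cite{JT2} works with boundary sections whose eccentricity is not known to be bounded. For this it needs a good shape property of the sections, uniform strict convexity of their affine normalizations, and an existence and compactness theory for mixed problems. It also needs the Liouville theorem of the separate paper \cite{JT1}. We use none of these results.

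In Section \ref{sec:2d} we prove Theorem \ref{thm:2d} without sections or blow-ups. We foliate a collar of $\pom$ by straight segments in the direction $\beta$ and take $\beta\cdot Du-\phi$ as the coordinate along them. The inverse map solves a uniformly elliptic \emph{Dirichlet} problem in a flat strip. Linear estimates and Hopf's lemma then finish the proof. This change of variables adapts to the field $\beta$ the classical partial Legendre transform, for which see \cite{Sch,Liu}.

The main step for Theorem \ref{thm:nd} is in Section \ref{sec:growth}. After normalizing $x_0=0$ and $\beta(0)=e_n$, we compare $u(x',(1+n\mu)x_n+\sigma)$ with $(1+\mu)u(x)$ for small $\mu$ and $\sigma$. Iterating this comparison gives $u\approx|x|^2$. Thus the sections are round before any blow-up is taken, and ordinary dilations suffice afterwards. The blow-up limits are classified in Section \ref{sec:liouville} with one barrier, and a perturbation argument in Section \ref{sec:c2a} concludes.

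Several ideas come from earlier work. The Lipschitz bound, the normalization and Lemma \ref{lem:width}(i) follow \cite{JT2}; their short proofs are included. For constant $f$, the function $u-\frac n2x_nD_nu$ serves as a barrier for the linearized equation in \cite[Section 3]{JT1} and \cite{JT2}. We use it in Section \ref{sec:liouville}, and our comparison in Section \ref{sec:growth} is a finite-difference form of it that tolerates a variable $f$. Section \ref{sec:liouville} is also in the spirit of Krylov's boundary estimate \cite{K}. Section \ref{sec:c2a} is an improvement of flatness as in \cite{S1,D}, written with the half-relaxed limits of \cite{BP} and a barrier of the kind used in \cite{LT,LZ}.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $B_r^+=B_r\cap\R^n_+$, and $D_n=D_{e_n}$. A constant is \emph{universal} if it depends only on $n$, $\alpha$, $\lambda$, the diameter and $C^{1,\alpha}$ character of $\Om$, the norms of $f,\phi,\beta$ in the spaces above, $\min\beta\cdot\nu$, and $C_0$ when \eqref{eq:qg} is assumed. The letters $c$ and $C$ denote positive universal constants, and $b_1\approx b_2$ means $cb_2\le b_1\le Cb_2$.

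We list the standard results that we use. For the first one see \cite{F,G}.

\begin{Lemma}\label{lem:comp}
Let $O$ be a bounded convex domain and let $v,w\in C(\bar O)$ be convex.
\begin{enumerate}
\item[(i)] If $\det D^2v\ge\det D^2w$ in $O$, then $v-w$ attains its maximum on $\partial O$.
\item[(ii)] If $\det D^2v\ge\lambda$ and $0\le v\le h$ in $O$, then $|O|\le C(n,\lambda)h^{n/2}$.
\end{enumerate}
\end{Lemma}

Three further facts can be found in the same books. Aleksandrov solutions are stable under locally uniform convergence. They are viscosity solutions when the right-hand side is continuous. A convex solution of $\det D^2v=\mathrm{const}>0$ in the whole space is a quadratic polynomial (J\"orgens, Calabi, Pogorelov).

\begin{Lemma}[Interior regularity \cite{C1,C2,H}, see also \cite{F}]\label{lem:int}
Let $v$ be a convex solution of $\det D^2v=F$ in a convex domain $O$, with $F\in C^\alpha$ and $\lambda\le F\le\Lambda$. Let $\ell$ be a supporting affine function of $v$ at $x\in O$.
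\begin{enumerate}
\item[(i)] The set $\{v=\ell\}$ equals $\{x\}$ or has no extreme point in $O$.
\item[(ii)] If $S=\{v<\ell+h\}\Subset O$ for some $h>0$, then $v$ is $C^{2,\alpha}$ in a ball about $x$, and smooth there if $F$ is smooth. The radius of the ball and the $C^\alpha$ norm of $D^2v$ in it are controlled by $n,\alpha,\lambda,\|F\|_{C^\alpha},h$ and $\diam S$.
\item[(iii)] If $n=2$ and $v$ is Lipschitz, then $S\Subset O$ for some $h>0$ depending only on $\lambda$, $\Lambda$, the Lipschitz constant and $\operatorname{dist}(x,\partial O)$.
\end{enumerate}
\end{Lemma}

The remaining two lemmas concern linear equations.

\begin{Lemma}\label{lem:div}
Let $A(x)$ be symmetric, bounded and uniformly elliptic, and let $0<\theta<1$. Let $V\in H^1\cap L^\infty(B_1^+)$ solve $\dv(A\nabla V)=\dv F$, with $V=0$ on $\{x_n=0\}$.
\begin{enumerate}
\item[(i)] If $F$ is bounded, then $V\in W^{1,p}(B^+_{1/2})$ for some $p>2$.
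\item[(ii)] If $A,F\in C^\theta$, then $V\in C^{1,\theta}(\overline{B^+_{1/2}})$.
\end{enumerate}
The exponent $p$ and these norms are controlled by $n$, $\theta$, the ellipticity, $\|V\|_{L^\infty}$ and the stated norms of $A$ and $F$. Moreover:
\begin{enumerate}
\item[(iii)] Let $A\in C^\theta(\bar B_1)$ and let $w\in C^1(\bar B_1)$ be a nonnegative solution of $\dv(A\nabla w)=0$. At any zero of $w$ on $\partial B_1$, the inner normal derivative is at least $c\,w(0)$, where $c>0$ depends only on $n$, $\theta$, the ellipticity and $\|A\|_{C^\theta}$.
\end{enumerate}
\end{Lemma}

Part (i) is the interior estimate of Meyers \cite{M} after odd reflection, and (ii) is \cite[Corollary 8.36]{GT}. Part (iii) is Hopf's lemma for H\"older coefficients \cite{FG} combined with Harnack's inequality; see the proof of \cite[Theorem 2.1]{AN}.

\begin{Lemma}\label{lem:obl}
Let $L=a^{ik}D_{ik}$ be elliptic with constant coefficients. Let $w$ be continuous in $B_1\cap\{x_n\ge0\}$, with $|w|\le1$ and $Lw=0$ in $B_1^+$. Suppose that every $C^2$ function touching $w$ from below (above) at a point of $\{x_n=0\}$ has nonpositive (nonnegative) $x_n$-derivative there. Then the norm of $w$ in $C^3(\overline{B^+_{1/2}})$ is bounded in terms of $n$ and the ellipticity.
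\end{Lemma}

Indeed, \cite[Theorem 1.2]{LZ} gives a local $C^{1,\theta}$ estimate up to $\{x_n=0\}$. Applied repeatedly to tangential difference quotients, it bounds all derivatives that contain $D_n$ at most once. The equation gives the others.

\section{Global Lipschitz Regularity}\label{sec:lip}

By the inverse function theorem there is a universal $t_0>0$ such that
\begin{equation}\label{eq:collar}
\pom\times[0,t_0]\ni(y,t)\longmapsto y+t\beta(y)
\end{equation}
is a $C^{1,\alpha}$ diffeomorphism onto a neighborhood of $\pom$ in $\bar\Om$, with universal bounds and with $\operatorname{dist}(y+t\beta(y),\pom)\approx t$.

\begin{Lemma}\label{lem:lip}
Every solution $u$ of \eqref{eq:main} has Lipschitz constant at most $C$. If $y\in\pom$ and $\xi\cdot\nu(y)>0$, then
\begin{equation}\label{eq:max}
D_\xi u(y)=\max\{p\cdot\xi:\ p\in\partial u(y)\},
\end{equation}
and the maximum is attained at some $p$ with $|p|\le C$.
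\end{Lemma}

\begin{proof}
Let $x=y+t\beta(y)$ with $0<t\le t_0/2$, and let $p\in\partial u(x)$. Convexity gives $p\cdot\beta(y)\ge\phi(y)$. Also $p\cdot(z-x)\le\osc u$ for all $z$ in the ball $B_c(y+t_0\beta(y))\subset\Om$. Hence
\[ (t_0-t)\phi(y)+c|p|\le\osc u . \]
All other points of $\Om$ are at distance at least $c$ from $\pom$. So $u$ has Lipschitz constant at most $C(1+\osc u)$. Any limit of subgradients at $y+t\xi$, as $t\to0^+$, then attains the maximum in \eqref{eq:max}.

Finally, let $u$ be maximal at $y\in\pom$, and take $p\in\partial u(y)$ with $p\cdot\beta(y)=\phi(y)$. Since $p\cdot(x-y)\le0$ in $\Om$, the vector $p$ is parallel to $\nu(y)$. Thus $|p|\le C$ and $\osc u\le|p|\diam\Om\le C$.
\end{proof}

\section{The Two-Dimensional Case}\label{sec:2d}

\begin{proof}[\bf Proof of Theorem \ref{thm:2d}]
By Lemmas \ref{lem:int} and \ref{lem:lip}, $u\in C^{2,\alpha}_{loc}(\Om)$ and $D^2u>0$, with universal bounds at any fixed distance from $\pom$. It remains to estimate $u$ near $\pom$.

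Parametrize $\pom$ counterclockwise by arclength as $\gamma(s)$, with $s$ in a circle $\mathbb T$, and regard $\beta$ and $\phi$ as functions of $s$. Let $J$ be the rotation by $\pi/2$. The Jacobian of \eqref{eq:collar} is
\[ \kappa=J(\gamma'+t\beta')\cdot\beta\approx1 . \]

\textbf{Step 1. The change of variables.} For $0<t\le t_0$ put
\[ \psi(s,t)=\beta(s)\cdot Du\big(\gamma(s)+t\beta(s)\big)-\phi(s). \]
Then $\psi_t=\beta\cdot D^2u\,\beta>0$, and $\psi(s,0^+)=0$ by the boundary condition. Since $\psi_t\ge c$ for $t\ge t_0/2$, we have $\psi(s,t_0)>\psi_0$ for a universal $\psi_0>0$. So $t$ is a $C^1$ function of $(s,\psi)\in\Sigma:=\mathbb T\times(0,\psi_0)$. As $\min_s\psi(s,t)>0$ for each $t>0$, this function tends to $0$ uniformly when $\psi\to0$. Define on $\Sigma$
\[ X=\gamma+t\beta,\qquad Y=Du(X),\qquad b=\beta'\cdot Y-\phi' . \]

Write $H=D^2u(X)$, $f=f(X)$ and $Z=X_s+bX_\psi$. Note that $X_\psi=t_\psi\beta$ and $JZ\cdot\beta=\kappa$. Differentiating $\beta\cdot Y=\psi+\phi$ gives $\beta\cdot HX_\psi=1$ and $\beta\cdot HX_s=-b$, hence $\beta\cdot HZ=0$. Therefore
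\[ HX_\psi=\kappa^{-1}JZ, \]
because both sides have inner product $0$ with $Z$ and $1$ with $\beta$. Multiplying by $HJ$ and using $HJH=fJ$, we get $HZ=-\kappa fJX_\psi$. Since $Y_\psi=HX_\psi$ and $Y_s=HZ-bHX_\psi$,
\begin{equation}\label{eq:system}
Y_\psi=\kappa^{-1}J\big(X_s+bX_\psi\big),\qquad
-Y_s=\kappa^{-1}J\big(bX_s+(b^2+\kappa^2f)X_\psi\big).
\end{equation}
Eliminating $Y$, we find that both components of $X$ are weak solutions in $\Sigma$ of
\begin{equation}\label{eq:divX}
\dv(A\nabla X^i)=0,\qquad
A=\frac1\kappa\begin{pmatrix}1&b\\ b&b^2+\kappa^2f\end{pmatrix}.
\end{equation}
The matrix $A$ is bounded by Lemma \ref{lem:lip}, and $\det A=f$. So it is uniformly elliptic.

\textbf{Step 2. Regularity of $X$ and $Y$.} The following estimates hold in strips $\{0\le\psi\le c\}$, where $c$ decreases finitely many times. The function $V=X^i-\gamma^i(s)$ is continuous, vanishes on $\{\psi=0\}$, and solves $\dv(A\nabla V)=\dv F$ with $F=-A\nabla\gamma^i$ bounded. Let $\zeta(\psi)$ be a cutoff equal to $1$ near $0$ and to $0$ near $\psi_0$. Testing with the compactly supported function $\zeta^2(|V|-\eps)^+\operatorname{sgn}V$ and letting $\eps\to0$ shows that $V\in H^1$ up to $\{\psi=0\}$.

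By Lemma \ref{lem:div}(i) and \eqref{eq:system}, $X$ and $Y$ are bounded in $W^{1,p}\subset C^\theta$, where $\theta=1-2/p>0$. The same holds for $t=(X-\gamma)\cdot\beta/|\beta|^2$. Hence $A,F\in C^{\alpha\theta}$. Lemma \ref{lem:div}(ii) and \eqref{eq:system} now show that $X$ and $Y$ are Lipschitz, so $A,F\in C^\alpha$. Applying them once more bounds $X$, $Y$ and $t$ in $C^{1,\alpha}$.

\textbf{Step 3. Inversion.} Fix $s_0\in\mathbb T$, and let $\nu_0=\nu(\gamma(s_0))$ and $w=\nu_0\cdot(X-\gamma(s_0))$. The function $w$ solves \eqref{eq:divX} and vanishes at $(s_0,0)$. It is positive in $\Sigma$ because $\Om$ is convex. Moreover $\max_sw(s,0)$ is the width of $\Om$ in the direction $\nu_0$, which is at least $c$. Since $w$ is Lipschitz, Harnack's inequality gives $w\ge c$ on a circle $\{\psi=\psi_1\}$ with $\psi_1$ small and universal. Lemma \ref{lem:div}(iii), in the disc of radius $\psi_1$ about $(s_0,\psi_1)$, yields
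\[ (\nu_0\cdot\beta(s_0))\,t_\psi(s_0,0)=w_\psi(s_0,0)\ge c . \]
By Step 2, $t_\psi\ge c$ in a strip $\{0\le\psi\le c\}$. So $(s,\psi)\mapsto(s,t)$ maps this strip onto a set containing $\mathbb T\times[0,c]$, and its inverse is bounded in $C^{1,\alpha}$. Hence $Du=Y\circ X^{-1}$ is bounded in $C^{1,\alpha}$ in a collar of universal width.
\end{proof}

\section{Quadratic Growth at the Boundary Point}\label{sec:growth}

From now on $u$ is as in Theorem \ref{thm:nd}. By \eqref{eq:max} there is a bounded $q\in\partial u(x_0)$ with $q\cdot\beta(x_0)=\phi(x_0)\ge p_{x_0}\cdot\beta(x_0)$. By \eqref{eq:qg}, $(q-p_{x_0})\cdot(x-x_0)\le C_0|x-x_0|^2$ on $\pom$. So $q-p_{x_0}$ is a nonnegative multiple of $\nu(x_0)$, and \eqref{eq:qg} also holds with $q$ in place of $p_{x_0}$.

We subtract $u(x_0)+q\cdot(x-x_0)$ from $u$, make an affine change of variables, and multiply $u$ by a constant. We may then assume that $x_0=0$, $\Om\subset\R^n_+$, and
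\begin{equation}\label{eq:norm}
\beta(0)=e_n,\quad \phi(0)=0,\quad f(0)=1,\quad u\ge0\text{ in }\Om,\quad u\le C|x|^2\text{ on }\pom .
\end{equation}
Near $0$ we have $\Om=\{x_n>g(x')\}$ with $0\le g\le C|x'|^{1+\alpha}$. Let $a\in\R^{n-1}$ be the gradient of $\phi(x',g(x'))$ at $x'=0$.

\begin{Lemma}\label{lem:bc}
On $\pom\cap B_c$ we have $|D_nu-a\cdot x'|\le C|x'|^{1+\alpha}$.
\end{Lemma}

\begin{proof}
At $x\in\pom\cap B_c$ choose bounded $p,q\in\partial u(x)$ with $p_n=D_nu(x)$ and $q\cdot\beta=\phi$. By \eqref{eq:max},
\begin{equation}\label{eq:pq}
\phi-q\cdot(\beta-e_n)=q_n\le p_n\le\phi-p\cdot(\beta-e_n).
\end{equation}
Hence $|p_n|+|q_n|\le C|x'|$, and we may assume $x'\ne0$. If $p'\neq0$, let $y=(y',g(y'))$ with $y'=x'+|x'|p'/|p'|$. From $p\cdot(y-x)\le u(y)\le C|x'|^2$ we get $|p'|\le C|x'|$. The same holds for $q'$. Now \eqref{eq:pq} gives $|p_n-\phi|\le C|x'|^2$.
\end{proof}

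Let $S_h=\{x\in\bar\Om:u(x)\le h\}$ and $\rho(h)=\max\{|x'|:x\in S_h\}$.

\begin{Lemma}\label{lem:width}
\textup{(i)} If $0<h\le1$, $d>0$ and $de_n\in S_h$, then $\rho(h)\le Ch/d$.

\textup{(ii)} As $h\to0$, $\rho(h)\to0$ at a universal rate.
\end{Lemma}

\begin{proof}
(i) By \eqref{eq:norm}, the projection $S'$ of $S_h$ to $\R^{n-1}$ contains $\{|x'|\le c\sqrt h\}$. So $|S'|\ge c\rho(h)h^{(n-2)/2}$. The length of the vertical chords of $S_h$ is a concave function on $S'$ whose maximum is at least $d$. So $|S_h|\ge d|S'|/n$, and the claim follows from Lemma \ref{lem:comp}(ii). Note that the boundary condition was not used.

(ii) Suppose not. By Lemma \ref{lem:lip}, a sequence of solutions with the same universal bounds then converges, together with the domains, to a Lipschitz convex function $v$ that vanishes at a point $y$ with $y'\ne0$. The limit satisfies $\det D^2v\ge c$, $v\ge0$, and $v\le C|x|^2$ on the boundary. As in \eqref{eq:max}, take $p\in\partial v(0)$ with $p_n=D_nv(0)\ge0$. The bound on the boundary forces $p'=0$. Thus $\tilde v=v-p_nx_n$ satisfies $0\le\tilde v\le v$ and $\tilde v(de_n)=o(d)$. Applying (i) to $\tilde v$ with $h=\tilde v(de_n)+d^2$ and letting $d\to0$, we get $y'=0$, a contradiction.
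\end{proof}

The next lemma is the main step. It improves the constant term in an upper bound for $D_nu$, at the price of a small increase in the slope. For $d,N>0$ let
\[ E(d,N)=\{x\in\bar\Om:\ u(x)+Nx_n\le Nd\}. \]

\begin{Lemma}\label{lem:slide}
There are universal constants $c_1<1<C_1$ with the following property. Let $Nd\le1$, $0\le m\le1$ and $0<\sigma\le\delta\le c_1$. Suppose that at every point of $E(d,N)$,
\begin{equation}\label{eq:hyp}
|x|\le c_1\sigma^{2/\alpha}\qquad\text{and}\qquad
D_nu\le a\cdot x'+N\Big(m\frac{x_n}d+\delta\Big).
\end{equation}
Then $\frac d3e_n\in E(d,N)\subset\{|x'|\le C_1N\}$, and in $E(d/2,N)$ we have
\begin{equation}\label{eq:concl}
D_nu\le a\cdot x'+N\Big((m+C_1\delta)\frac{x_n}d+6\delta\frac u{Nd}+C_1\sigma\Big).
\end{equation}
\end{Lemma}

\begin{proof}
\textbf{Step 1. Rescaling.} Let $v(x)=u(x',dx_n)/(Nd)$, defined on the closure of the stretched domain $\tilde\Om$. Put $\ell=a\cdot x'/N$ and $E_t=\{v+x_n\le t\}$. Then $E_1$ and $E_{1/2}$ correspond to $E(d,N)$ and $E(d/2,N)$, and
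\begin{equation}\label{eq:hypv}
D_nv\le\ell+mx_n+\delta\qquad\text{in }E_1 .
\end{equation}
We take $c_1$ so small that $e_n$ points into $\tilde\Om$ on $E_1\cap\partial\tilde\Om$. On the $x_n$-axis \eqref{eq:hypv} gives $D_nv\le2$, so $\frac13e_n\in E_1$. By Lemma \ref{lem:width}(i), $|x'|\le CN$ in $E_1$. This proves the first assertion. It also gives a universal $K$ with
\[ |\ell|\le K,\qquad D_nv\le K+2\qquad\text{in }E_1 . \]
Let $F=\det D^2v$, which is a constant multiple of $f(x',dx_n)$. For small $c_1$, Lemma \ref{lem:bc} and the first condition in \eqref{eq:hyp} give
\begin{equation}\label{eq:err}
D_nv\le\ell+\sigma\ \text{ on }E_1\cap\partial\tilde\Om,\qquad
\sup_{E_1}F\le(1+\sigma^2)\inf_{E_1}F .
\end{equation}

\textbf{Step 2. The comparison function.} Put
\[ \mu=6\delta\sigma,\qquad s(x)=\sigma+n\mu x_n,\qquad Tx=x+s(x)e_n . \]
For small $c_1$ we have $\sigma\le s\le2\sigma$ in $E_{1/2}$. Along an upward segment in $E_1$, the function $v+x_n$ grows at rate at most $K+3$. So $T(E_{1/2})\subset E_1$ for small $c_1$. By convexity,
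\begin{equation}\label{eq:conv}
s(x)\,D_nv(x)\le v(Tx)-v(x)\le s(x)\,D_nv(Tx).
\end{equation}
With $M=n(K+2)+1$, define on $E_{1/2}$
\[ W(x)=v(Tx)-(1+\mu)v(x)-\sigma(\ell+mx_n)-M\mu x_n . \]
The second inequality in \eqref{eq:conv} and the bound $D_nv\le K+2$ give
\begin{equation}\label{eq:W}
W(x)\le\sigma\big(D_nv(Tx)-\ell-mx_n\big)-\mu\big(v(x)+x_n\big).
\end{equation}

\textbf{Step 3. We claim that $W\le C\sigma^2$.} Since $\mu$ is small and $\mu\ge\sigma^2$, \eqref{eq:err} gives
\[ \det D^2(v\circ T)=(1+n\mu)^2F\circ T\ge(1+\mu)^{n+1}F\circ T\ge(1+\mu)^nF . \]
By Lemma \ref{lem:comp}(i), $W$ attains its maximum at some $x\in\partial E_{1/2}$. There are two cases.

If $v(x)+x_n=\frac12$, then \eqref{eq:hypv} at $Tx$ and \eqref{eq:W} give $W(x)\le\sigma(2\sigma+\delta)-\mu/2\le0$.

Otherwise $x\in\partial\tilde\Om$ and $x+te_n\in E_{1/2}$ for small $t>0$. Then $D_nW(x)\le0$, that is,
\[ (1+n\mu)D_nv(Tx)\le(1+\mu)D_nv(x)+m\sigma+M\mu . \]
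Using \eqref{eq:err}, $|\ell|\le K$ and $\mu\le6\sigma$, we obtain $D_nv(Tx)\le\ell+C\sigma$. So $W(x)\le C\sigma^2$ by \eqref{eq:W}. This proves the claim.

\textbf{Step 4. Conclusion.} Let $x\in E_{1/2}$. If $D_nv(x)<-K$, then $D_nv(x)<\ell$ and \eqref{eq:concl} is trivial. Otherwise the first inequality in \eqref{eq:conv} and Step 3 give
\[
\sigma D_nv(x)\le v(Tx)-v(x)+nK\mu x_n
\le\sigma(\ell+mx_n)+\mu v(x)+(M+nK)\mu x_n+C\sigma^2 .
\]
Dividing by $\sigma$ yields \eqref{eq:concl}.
\end{proof}

\begin{Theorem}\label{thm:growth}
In $\bar\Om\cap B_c$ we have $u\approx|x|^2$ and
\begin{equation}\label{eq:un}
-C|x|^{1+\alpha}\le D_nu-a\cdot x'\le Cx_n+C|x|^{1+\alpha/4}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\tau=1/49$, and put
\[
d_k=\tau^kd_0,\quad N_k=\tau^kN_0,\quad \delta_k=\tau^{k\alpha/4}\delta_0,\quad
\sigma_k=\frac{\tau^2\delta_k}{C_1},\quad m_k=C_1\sum_{i<k}\delta_i ,
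\]
and $E^k=E(d_k,N_k)$. We choose three universal constants in turn. First take $\delta_0\le c_1$ so that $m_k\le1$ for all $k$. Next, by Lemma \ref{lem:lip}, take $N_0$ so that $D_nu-a\cdot x'\le N_0\delta_0$ in $\bar\Om\cap B_c$. Finally, by Lemma \ref{lem:width}(ii), take $d_0\le1/N_0$ so small that $E^0$ lies in this ball and $\rho_0=\rho(N_0d_0)$ satisfies
\begin{equation}\label{eq:d0}
d_0+\rho_0+(C_1N_0\rho_0/\tau)^{1/2}\le c_1\sigma_0^{2/\alpha}.
\end{equation}

We claim that \eqref{eq:hyp} holds in $E^k$, with the parameters of index $k$, for every $k\ge0$. For $k=0$ this follows from the choices just made. Assume it for $k$. In $E^{k+1}\subset E(d_k/2,N_k)$ we have $u\le\tau^2N_kd_k$. So \eqref{eq:concl} and $7\tau=\tau^{1/2}$ give
\[
D_nu-a\cdot x'\le N_k\Big(m_{k+1}\frac{x_n}{d_k}+7\tau^2\delta_k\Big)
\le N_{k+1}\Big(m_{k+1}\frac{x_n}{d_{k+1}}+\delta_{k+1}\Big).
\]
In $E^{k+1}$ we also have $x_n\le d_{k+1}$ and $|x'|\le\min\{C_1N_k,\rho_0\}\le(C_1N_k\rho_0)^{1/2}$. By \eqref{eq:d0},
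\[ |x|\le c_1\sigma_0^{2/\alpha}\tau^{(k+1)/2}=c_1\sigma_{k+1}^{2/\alpha}. \]
This proves the claim.

Lemma \ref{lem:slide} now gives $u(d_ke_n/3)\le N_kd_k$ for all $k$. Hence $u(te_n)\le Ct^2$ for $0\le t\le c$. Each $x\in\bar\Om\cap B_c$ lies on a segment from $2|x|e_n$ to a point of $\pom\cap \bar B_{3|x|}$. So $u(x)\le C|x|^2$ by convexity and \eqref{eq:norm}.

It follows that $S_h$ contains a ball of radius $c\sqrt h$ when $h\le c$. Then $|S_h|\ge ch^{(n-1)/2}\diam S_h$, and Lemma \ref{lem:comp}(ii) gives $\diam S_h\le C\sqrt h$. This means that $u\ge c|x|^2$.

It also follows that $\bar\Om\cap B_{c\tau^k}\subset E^k$, so the claim gives the upper bound in \eqref{eq:un}. The lower bound follows from Lemma \ref{lem:bc}, since $D_nu$ is nondecreasing in $x_n$.
\end{proof}

\section{A Liouville Lemma}\label{sec:liouville}

Let $\F_a$ be the set of convex quadratic polynomials $P$ with $\det D^2P=1$ and $D_nP(x',0)=a\cdot x'$. Equivalently,
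\begin{equation}\label{eq:Fa}
P=\frac1{2k}(a\cdot x'+kx_n)^2+V(x'),\qquad k>0,\qquad k\det D^2V=1,
\end{equation}
where $V$ is a convex quadratic polynomial. The following lemma is a special case of the main theorem of \cite{JT1}. The bounds supplied by Theorem \ref{thm:growth} allow a direct proof.

\begin{Lemma}\label{lem:liouville}
Let $U$ be a convex solution of $\det D^2U=1$ in $\R^n_+$. Suppose that, for some $K>0$,
\[ K^{-1}|x|^2\le U\le K|x|^2,\qquad 0\le D_nU-a\cdot x'\le Kx_n . \]
Then $U\in\F_a$.
\end{Lemma}

\begin{proof}
The contact sets of $U$ are bounded. By Lemma \ref{lem:int}(i), the closure of a contact set with more than one point would be the convex hull of points of $\{x_n=0\}$, which is impossible. So $U$ is strictly convex, and hence smooth, in $\R^n_+$. Let $L_U=U^{ij}D_{ij}$, where $(U^{ij})=(D^2U)^{-1}$. Then $L_UD_nU=0$, $L_UU=n$ and $L_U(x_nD_nU)=2$. Therefore
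\[ b_U:=x_n+\tfrac n2x_nD_nU-U\qquad\text{satisfies}\qquad L_Ub_U=0 . \]
Also $b_U\le K'x_n-K^{-1}|x|^2$ for $|x|\le1$, where $K'$ depends only on $n$, $K$ and $|a|$.

Let $k^-$ and $k^+$ be the infimum and supremum of $(D_nU-a\cdot x')/x_n$, and suppose that $k^-<k^+$. The functions
\[ \eta^-=D_nU-a\cdot x'-k^-x_n,\qquad \eta^+=k^+x_n-D_nU+a\cdot x' \]
are nonnegative solutions of $L_U\eta=0$, and $\inf\eta^\pm/x_n=0$.

Put $U_R(x)=U(Rx)/R^2$ and $\eta_R^\pm(x)=\eta^\pm(Rx)/R$. Along a sequence $R\to\infty$, $U_R$ converges locally uniformly to a function $U_\infty$. It satisfies the same hypotheses as $U$ and is therefore smooth. By convexity the gradients converge locally uniformly too. So $\eta_R^\pm$ converge to nonnegative solutions of $L_{U_\infty}\eta=0$ whose sum is $(k^+-k^-)x_n$. By the strong maximum principle, one of the two limits is positive in $\R^n_+$. Let $\eta\in\{\eta^+,\eta^-\}$ be the corresponding function.

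On the compact set $\{|x|=1,\ x_n\ge1/(KK')\}$ we then have $\eta_R\ge\eps b_{U_R}$, for a fixed $\eps>0$ and all large $R$ in the sequence. On the rest of $\partial B_1^+$ we have $\limsup b_{U_R}\le0$. By the maximum principle, $\eta_R\ge\eps b_{U_R}$ in $B_1^+$. In other words,
\[ \eta\ge\eps x_n+\frac\eps R\Big(\frac n2x_nD_nU-U\Big)\qquad\text{in }B_R^+ . \]
Letting $R\to\infty$ gives $\eta\ge\eps x_n$ in $\R^n_+$, a contradiction.

Hence $D_nU=a\cdot x'+kx_n$ with a constant $k=D_{nn}U>0$. So $U$ has the form \eqref{eq:Fa} for a convex function $V$ on $\R^{n-1}$. By the J\"orgens--Calabi--Pogorelov theorem, $V$ is quadratic.
\end{proof}

\section{Perturbation and \texorpdfstring{$C^{2,\alpha}$}{C2,alpha} Regularity}\label{sec:c2a}

In this section $u_j$ denotes a sequence of solutions normalized as in \eqref{eq:norm}, with the same universal bounds, and $\Om_j$, $f_j$, $a_j$ are the corresponding data. For $r_j\to0$ we put
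\[ v_j(x)=r_j^{-2}u_j(r_jx),\qquad G_j=(r_j^{-1}\bar\Om_j)\cap B_1 . \]
The sets $G_j$ lie in $\{x_n\ge0\}$ and contain $B_1\cap\{x_n\ge Cr_j^\alpha\}$. We pass to subsequences without comment.

\begin{Lemma}\label{lem:flat}
There is a universal $K_1$ with the following property. For each $\eps>0$ there is $r_\eps>0$, depending only on $\eps$ and universal constants, such that for every $r\le r_\eps$ some $P\in\F_a$ satisfies $|D^2P|\le K_1$ and $|u-P|\le\eps r^2$ in $\bar\Om\cap B_r$.
\end{Lemma}

\begin{proof}
Take any sequences $u_j$ and $r_j\to0$. By Theorem \ref{thm:growth}, $v_j$ converges locally uniformly in $\R^n_+$ to a function $U$ that satisfies the hypotheses of Lemma \ref{lem:liouville}, with $a=\lim a_j$ and a universal $K$. Here \eqref{eq:un} passes to the limit after integration in $x_n$. So $U\in\F_a$ and $|D^2U|\le C$. By \eqref{eq:un}, $|D_nv_j|\le C$ at the points of $r_j^{-1}\bar\Om_j\cap B_2$, and therefore $\sup_{G_j}|v_j-U|\to0$. Replacing $a$ by $a_j$ in the expression \eqref{eq:Fa} for $U$ gives polynomials in $\F_{a_j}$ that converge to $U$. Since $\F_{a_j}$ is invariant under $P\mapsto r^2P(\cdot/r)$, no sequence can violate the lemma with $K_1=C+1$.
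\end{proof}

\begin{Lemma}\label{lem:improve}
There are universal constants $\mu,\eps_*\in(0,\frac12)$ and $C_2$ with the following property. Let $0<\eps\le\eps_*$ and $r^\alpha\le\eps_*\eps$. Suppose that $P\in\F_a$ satisfies
\[ |D^2P|\le K_1+1,\qquad |u-P|\le\eps r^2\ \text{ in }\bar\Om\cap B_r . \]
Then there is $\tilde P\in\F_a$ with
\[ |D^2\tilde P-D^2P|\le C_2\eps,\qquad |u-\tilde P|\le\mu^\alpha\eps\,(\mu r)^2\ \text{ in }\bar\Om\cap B_{\mu r}. \]
\end{Lemma}

\begin{proof}
The constants $\mu$ and $C_2$ are specified in Step 4, in terms of $n$, $\alpha$ and $K_1$ only. Suppose that no $\eps_*$ works. Then there are counterexamples $u_j,P_j,r_j,\eps_j$ with $\eps_j\to0$, $r_j^\alpha=o(\eps_j)$ and $D^2P_j\to Q$. Since $\det Q=1$, the ellipticity of $L=\operatorname{tr}(Q^{-1}D^2\,\cdot\,)$ is controlled by $n$ and $K_1$. Put
\[ w_j(x)=\frac{(u_j-P_j)(r_jx)}{\eps_jr_j^2},\qquad x\in G_j . \]
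Then $|w_j|\le1$. By Lemma \ref{lem:bc} and the bound $g\le C|x'|^{1+\alpha}$,
\begin{equation}\label{eq:wn}
|D_nw_j|\le Cr_j^\alpha/\eps_j\to0\qquad\text{on }(r_j^{-1}\pom_j)\cap B_1 .
\end{equation}

\textbf{Step 1. Interior convergence.} Up to affine functions, $v_j$ converges uniformly to $\frac12x\cdot Qx$. By Lemma \ref{lem:int}(ii), $D^2v_j$ is bounded in $C^\alpha_{loc}(B_1^+)$, and so it converges locally uniformly to $Q$. Subtracting the equations for $v_j$ and $P_j$ gives
\[ A_j^{ik}D_{ik}w_j=\frac{f_j(r_jx)-1}{\eps_j},\qquad
A_j=\int_0^1\operatorname{cof}\big(tD^2v_j+(1-t)D^2P_j\big)\,dt\to Q^{-1}. \]
The right-hand side tends to $0$ in $C^\alpha$. By the interior Schauder estimate, $w_j\to w$ in $C^2_{loc}(B_1^+)$ and $Lw=0$.

For $x\in B_1\cap\{x_n\ge0\}$, let $\overline w(x)$ be the largest value of $\limsup w_j(x_j)$ over all sequences $G_j\ni x_j\to x$, and let $\underline w(x)$ be the smallest value of $\liminf w_j(x_j)$. Then $\overline w$ is upper semicontinuous, $\underline w$ is lower semicontinuous, and both equal $w$ in $B_1^+$.

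\textbf{Step 2. The boundary condition.} We claim that if $\varphi\in C^2$ touches $\underline w$ from below at a point $z$ with $z_n=0$, then $D_n\varphi(z)\le0$. Suppose not, and replace $\varphi$ by
\[ \varphi-\tfrac12D_n\varphi(z)x_n+Mx_n^2-|x-z|^2 \]
with $M$ large. The contact is now locally strict, and $D_n\varphi(z)>0$ and $L\varphi(z)>0$. Along a subsequence, $w_j-\varphi$ has local minima in $G_j$ at points $x_j\to z$. By \eqref{eq:wn}, $x_j$ is an interior point for large $j$. Since $v_j$ is a viscosity solution,
\[ 1+\eps_jL\varphi(z)+o(\eps_j)=\det\big(D^2P_j+\eps_jD^2\varphi(x_j)\big)\le f_j(r_jx_j)=1+o(\eps_j), \]
a contradiction. In the same way, $D_n\varphi(z)\ge0$ if $\varphi$ touches $\overline w$ from above at $z$.

\textbf{Step 3. Convergence up to the boundary.} Suppose that $\overline w(z)-\underline w(z)=2\theta>0$ at a point with $z_n=0$. Along a sequence $s\to0^+$, either $w(z+se_n)\ge\underline w(z)+\theta$ or $w(z+se_n)\le\overline w(z)-\theta$. The two cases are symmetric, and we treat the first. On $B_3\cap\{x_n\ge0\}$ let
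\[ \zeta_s(x)=\underline w(z+sx)-\inf_{B_3(0)\cap\{y_n\ge0\}}\underline w(z+sy). \]
Then $\zeta_s\ge0$ and $\zeta_s(e_n)\ge\theta$, while $\zeta_s(0)\to0$ by lower semicontinuity.

Let $\varphi=\kappa+x_n+Mx_n^2-|x'|^2$. Choose $M$ so that $L\varphi>0$, and then $\kappa>0$ so that $2\kappa+M\kappa^2<1$. Consider the cylinder $\{|x'|\le1,\ 0\le x_n\le\kappa\}$. On its top, Harnack's inequality gives $\zeta_s\ge c\theta\ge c\theta\varphi$. On its side, $\varphi<0$. The function $\zeta_s-c\theta\varphi$ has no minimum in the interior, since $L\varphi>0$, and none on the open bottom face, by Step 2. Hence it is nonnegative, and $\zeta_s(0)\ge c\theta\kappa$, a contradiction.

So $\overline w=\underline w$. This means that $w$ extends continuously to $\{x_n=0\}$ and that $w_j-w\to0$ uniformly on $G_j\cap B_{1/2}$.

\textbf{Step 4. The new polynomial.} By Steps 1--3, Lemma \ref{lem:obl} applies to $w$. The second order Taylor polynomial $R$ of $w$ at $0$ thus satisfies
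\[ LR=0,\qquad D_nR(x',0)=0,\qquad |D^2R|\le C',\qquad |w-R|\le C'|x|^3\ \text{ in }B_{1/2}^+, \]
where $C'$ depends only on $n$ and $K_1$. Fix $C_2=C'+1$ and $\mu<\frac12$ with $C'\mu^3\le\frac12\mu^{2+\alpha}$. Since $LR=0$, we have $\det(D^2P_j+\eps_jD^2R)=1+o(\eps_j)$. So there are numbers $t_j=o(\eps_j)$ such that
\[ \tilde P_j(x)=P_j(x)+\eps_jr_j^2R(x/r_j)+t_jx_n^2 \]
belongs to $\F_{a_j}$. In $\bar\Om_j\cap B_{\mu r_j}$ we have $|u_j-\tilde P_j|\le\eps_jr_j^2(C'\mu^3+o(1))$. So $\tilde P_j$ has the required properties for large $j$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:nd}]
Choose $\eps_0\le\eps_*$ with $C_2\eps_0\le1-\mu^\alpha$, and then $r_0\le r_{\eps_0}$ with $r_0^\alpha\le\eps_*\eps_0$. Put $r_k=\mu^kr_0$ and $\eps_k=\mu^{k\alpha}\eps_0$. Then $r_k^\alpha\le\eps_*\eps_k$ and $C_2\sum_k\eps_k\le1$. Starting from Lemma \ref{lem:flat} and applying Lemma \ref{lem:improve} repeatedly, we obtain $P_k\in\F_a$ with
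\[ |D^2P_k|\le K_1+1,\qquad |u-P_k|\le\eps_kr_k^2\le Cr_k^{2+\alpha}\ \text{ in }\bar\Om\cap B_{r_k}. \]
The set $\Om\cap B_{r_{k+1}}$ contains a ball of radius $cr_k$. Hence $|D^i(P_{k+1}-P_k)(0)|\le Cr_k^{2+\alpha-i}$ for $i=0,1,2$. So $P_k$ converges to a polynomial $P$ with bounded coefficients, and $|u-P|\le C|x|^{2+\alpha}$ in $\bar\Om\cap B_{r_0}$. Outside $B_{r_0}$ the same bound holds because $u$ and $P$ are bounded. Undoing the normalization \eqref{eq:norm} completes the proof.
\end{proof}

\end{document}
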